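\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathcal H}
\newcommand{\YY}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\JJ}{\mathcal J}
\newcommand{\WW}{\mathcal W}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{The contraction semigroups that satisfy the Weiss conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Hilbert space contraction semigroups for which the Weiss resolvent condition implies admissibility, whatever the dimension of the output space. They are exactly those for which the resolvent of the adjoint generator is dominated by its values on a single interpolating sequence, together with the energy that is never dissipated. The criterion is proved in discrete and in continuous time, and is worked out for normal semigroups and for weighted shifts.
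\end{abstract}

{\bf 2020 Subject Classification:} 30H10, 47A45, 47B35, 47D06, 93B28

\section{Introduction}

Consider the observed system
\[
\dot x(t)=Ax(t),\qquad y(t)=Cx(t),\qquad x(0)=x_0,
\]
in which $A$ generates a contraction semigroup $(T(t))_{t\ge0}$ on a complex Hilbert space $\HH$, and $C\in\LL(D(A),\YY)$ for a Hilbert space $\YY$. One calls $C$ \emph{admissible} if $x_0\mapsto CT(\cdot)x_0$ extends to a bounded map from $\HH$ to $L^2(0,\infty;\YY)$. Taking Laplace transforms, one finds that admissible operators satisfy
\begin{equation}\label{weiss}
\sup_{s\in\CC_+}(\re s)^{1/2}\|C(s-A)^{-1}\|<\infty,\qquad \CC_+=\{\re s>0\}.
\end{equation}
Weiss \cite{we91} conjectured the converse. We say that the semigroup has the \emph{Weiss property} if \eqref{weiss} implies admissibility for every $\YY$ and every $C$.

For finite-dimensional $\YY$ the conjecture was proved by Jacob and Partington \cite{jp01}. For general $\YY$ there are examples on both sides. Exponentially stable right-invertible semigroups have the Weiss property \cite{we91}, and so do contraction semigroups which are bounded analytic \cite{lm03}; see \cite{hw} for the diagonal case. The right shift on $L^2(0,\infty)$ does not have it \cite{jpp}. Nor do certain normal semigroups, because the Carleson embedding theorem fails for operator measures \cite{ntv,nptv}. Rydhe's version of that counterexample \cite{ry} amounts to a failure for the backward shift on a weighted Bergman space.

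Jacob, Partington, Pott and Wynn \cite{jppw} measured outputs with a weight $t^\beta$, $\beta>0$. They proved the corresponding conjecture, for all $\YY$, when the adjoint of the cogenerator is $\gamma$-hypercontractive for some $\gamma>1$. Their class contains the normal and Bergman examples just mentioned, so their theorem does not reach the original case $\beta=0$. To our knowledge, no condition in the literature separates the positive cases from the negative ones.

We give such a condition. Put $R(s)=(s-A^*)^{-1}$. Theorem \ref{thm:cont} states that \emph{a contraction semigroup has the Weiss property if and only if there are a constant $c_0$ and an interpolating sequence $Z\subset\CC_+$ such that}
\begin{equation}\label{crit-c}
\|R(s)y\|^2\le c_0\Big(\lim_{t\to\infty}\|T(t)^*R(s)y\|^2+\sum_{w\in Z}\frac{(\re w)^2}{|s+\bar w|^2}\,\|R(w)y\|^2\Big)
\end{equation}
\emph{for all $s\in\CC_+$ and $y\in\HH$.} The sequence may be finite or empty. The condition involves neither an observation operator nor an output space. Figure \ref{fig} shows how it decides some standard cases. The last two rows cannot be told apart by spectra or by resolvent norms (Remark \ref{rem:bergman}).

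\begin{figure}[h]
\centering
\begin{tabular}{|l|l|}
\hline
System & Sequence $Z$\\
\hline
bounded analytic semigroup & $\{2^n:n\in\mathbb Z\}$\\
normal semigroup & exists if and only if $\sigma(-A)\cap\CC_+$ is within bounded\\
 & hyperbolic distance of an interpolating sequence\\
forward Hardy or Bergman shift & none exists\\
backward Hardy shift & empty\\
backward Bergman shift & none exists\\
\hline
\end{tabular}
\caption{The criterion in examples. The last three rows are in discrete time.}\label{fig}
\end{figure}

To prove sufficiency we use a corona decomposition and the scalar theorem of \cite{jp01} to show that the admissibility constant $M$ satisfies $M\lesssim M^{7/8}$. To prove necessity we show that a failure of \eqref{crit-c} produces arbitrarily many vectors which are dissipated one after another, on a common set of frequencies. We combine them with the coefficients $1/(l-j)$ used by Nazarov, Treil and Volberg \cite{ntv}; see also \cite{ry}.

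Section 2 collects facts about resolvents of contractions and the geometry of the disc. Section 3 contains the discrete-time theorem and its applications. Section 4 transfers them to continuous time.

\section{Resolvents of contractions}

Let $m$ be normalised Lebesgue measure on $\TT$, let $|E|=m(E)$, and let $dA$ be normalised area measure on $\DD$. Constants in $\lesssim$ and $\approx$ are absolute unless stated otherwise. A \emph{Schur function} is an element of the closed unit ball of $H^\infty$. For $\lambda,z\in\DD$ put
\[
k_\lambda(z)=\frac{(1-|\lambda|^2)^{1/2}}{1-\bar\lambda z},\qquad b_\lambda(z)=\frac{z-\lambda}{1-\bar\lambda z},\qquad
\rho(\lambda,z)=1-|b_\lambda(z)|^2=(1-|z|^2)|k_\lambda(z)|^2 .
\]
Both $\rho$ and the measure $d\tau=(1-|z|^2)^{-2}dA$ are M\"obius invariant.

For a positive measure $\nu$ on $\overline\DD$ let $P\nu(\lambda)=\int|k_\lambda|^2d\nu$. For measures or functions on $\TT$ this is the Poisson integral. The measure $\nu$ is \emph{Carleson} if $P\nu$ is bounded. A set $Z\subset\DD$ is an \emph{interpolating sequence} if it is hyperbolically separated and
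\[
[Z]:=\sup_{\lambda\in\DD}\sum_{w\in Z}\rho(\lambda,w)<\infty .
\]
We use the box condition for Carleson measures, the Carleson embedding theorem and the nontangential maximal theorem \cite{garnett}. For scalar measures these also apply to Hilbert space valued functions.

Let $S\in\LL(\HH)$ be a contraction, and set
\[
|y|_\infty=\lim_{n\to\infty}\|S^ny\|,\qquad \phi_y(\lambda)=\|k_\lambda(S)y\|^2,\qquad \phi^\infty_y(\lambda)=|k_\lambda(S)y|_\infty^2 .
\]
If $z$ moves a bounded hyperbolic distance, then $\rho(\lambda,z)$ and $|k_\lambda(z)|$ change by a bounded factor. By von Neumann's inequality, so does $\phi_y(z)$. We refer to these facts as Harnack's inequality.

The operator $S$ is isometric for the Hilbert seminorm $|\cdot|_\infty$. The spectral theorem for a unitary extension gives measures $\mu_y^\infty$ on $\TT$ with $|p(S)y|_\infty^2=\int|p|^2d\mu_y^\infty$ for polynomials $p$. With $D=(I-S^*S)^{1/2}$, define
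\[
f_y(z)=\sum_{n\ge0}\bar z^{\,n+1}DS^ny,\qquad \mu_y=\mu_y^\infty+\|f_y\|^2m .
\]
The next lemma consists of standard dilation theory, in the form we need.

\begin{lemma}\label{lem:basic}
Let $y\in\HH$.
\begin{enumerate}
\item[(i)] $\mu_y(\TT)=\|y\|^2$ and $\phi_y=P\mu_y-\|f_y\|^2$. In particular $\phi_y$ is superharmonic, with nontangential limits $d\mu_y^\infty/dm$ almost everywhere.
\item[(ii)] $\|k_\lambda(S)^*y\|^2\le\phi_y(\lambda)+\|f_y(\lambda)\|^2$.
\item[(iii)] There is a positive measure $\nu_y$ on $\overline\DD$ with $P\nu_y\le\phi_y\le2P\nu_y$.
\item[(iv)] Let $S$ be completely non-unitary. Then $\mu_y=h_ym$ with $h_y\in L^1$, and $\|p(S)y\|^2\le\int|p|^2h_y\,dm$ for $p\in H^\infty$. For every $\Lambda>0$ there is a Schur function $O$ such that $\tilde y=O(S)y$ satisfies
\[
\|p(S)\tilde y\|^2\le\Lambda\|p\|_2^2\quad(p\in H^\infty),\qquad \|y-\tilde y\|^2\le5\int_{h_y>\Lambda}h_y\,dm .
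\]
\end{enumerate}
\end{lemma}

\begin{proof}
Telescoping gives $\|y\|^2=|y|_\infty^2+\|f_y\|_2^2$. On $\TT$, the function $f_{p(S)y}$ is the projection of $pf_y$ onto the negative frequencies. For $p=k_\lambda$ this projection is $k_\lambda(f_y-f_y(\lambda))$. Hence
\[
\phi_y(\lambda)=P\mu_y^\infty(\lambda)+\|k_\lambda(f_y-f_y(\lambda))\|_2^2,
\]
which gives (i). The last term lies between $\int\rho(\lambda,z)\|\bar\partial f_y\|^2dA$ and twice this integral: compare Taylor coefficients when $\lambda=0$, and use M\"obius invariance. So (iii) holds with $\nu_y=\mu_y^\infty+(1-|z|^2)\|\bar\partial f_y\|^2dA$.

Writing $x=(I-\bar\lambda S)^{-1}y$, we have
\[
\phi_y(\lambda)+\|f_y(\lambda)\|^2=\|x\|^2-|\lambda|^2\|Sx\|^2=\re\langle(I+\bar\lambda S)(I-\bar\lambda S)^{-1}y,y\rangle .
\]
The right side is unchanged if $\bar\lambda S$ is replaced by $\lambda S^*$, and (ii) follows. The formula also identifies $\mu_y$ with the scalar spectral measure of the unitary dilation of $S$. This gives the first part of (iv); see \cite[Chapters II and III]{snf}.

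Finally, let $O$ be outer with $|O|^2=\min(1,\Lambda/h_y)$ and $O(0)>0$. The first estimate for $\tilde y$ is clear. The second follows from
\[
\|y-\tilde y\|^2\le4\int_{h_y>\Lambda}h_y\,dm+\Lambda\|1-O\|_2^2,\qquad
\|1-O\|_2^2\le-2\log O(0)=\int\log^+\frac{h_y}\Lambda\,dm. \qedhere
\]
\end{proof}

The letters $I,J,K$, when they denote arcs, stand for half-open dyadic arcs of $\TT$, including $\TT$ itself. Let $z_I$ be $1-|I|$ times the midpoint of $I$. The boxes $W_I=\{r\zeta:\zeta\in I,\ |I|/2<1-r\le|I|\}$ partition $\DD$ and have bounded hyperbolic diameter. We write $I(\lambda)$ for the arc with $\lambda\in W_{I(\lambda)}$. If $J\subset I$ then $\rho(z_I,z_J)\approx|J|/|I|$, and we call $[J,I]=\{K:J\subset K\subset I\}$ a \emph{chain}. For nonnegative numbers $c(I)$ put
\[
[c]=\sup_I\frac1{|I|}\sum_{J\subset I}c(J)|J|\approx\sup_\lambda\sum_Jc(J)\rho(\lambda,z_J).
\]

\begin{lemma}\label{lem:geom}
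\begin{enumerate}
\item[(i)] For $\lambda,z\in\DD$ there is a union $\gamma$ of two chains such that
\[
\frac{\rho(\lambda,w)\rho(w,z)}{\rho(\lambda,z)}\approx\sum_{K\in\gamma}\rho(z_K,w)^2\qquad(w\in\DD).
\]
If $\lambda=z_I$ and $z\in W_J$ with $J\subset I$, one may take $\gamma=[J,I]$.
\item[(ii)] For $p\in\{3/2,2\}$ we have $\sum_{J\subset I}|J|\rho(z_J,w)^p\lesssim|I|\rho(z_I,w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Up to a bounded hyperbolic error, the geodesic segment from $\lambda$ to $z$ runs inwards along the radius through $\lambda$, until its distance from $\TT$ is comparable to $|1-\bar\lambda z|$, and then outwards along the radius through $z$. Let $\gamma$ consist of the arcs of length at most $2|1-\bar\lambda z|$ which contain $I(\lambda)$ or $I(z)$; in the special case let $\gamma=[J,I]$. Then $\{z_K:K\in\gamma\}$ is a separated set at bounded Hausdorff distance from the segment.

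We claim the estimate for every such set. This claim is M\"obius invariant, so let $w=0$. The left side is then $|1-\bar\lambda z|^2$. The distance to $\TT$ decays exponentially, in hyperbolic arc length, on both sides of the point of the segment nearest to $0$. So the right side is comparable to its largest term, hence to $|1-\bar\lambda z|^2$.

(ii) It suffices to show that $\int\rho(\lambda,z)\rho(z,w)^p\,d\tau(z)\lesssim\rho(\lambda,w)$, and we may take $\lambda=0$. This is the standard estimate $\int(1-|z|^2)^{p-1}|1-\bar wz|^{-2p}dA\lesssim(1-|w|^2)^{1-p}$; see \cite[Theorem 1.7]{hkz}.
\end{proof}

The last lemma of this section uses an extremal argument of the kind that defines Fekete points.

\begin{lemma}\label{lem:fekete}
Let $\Phi$ be a finite sum of functions $\phi_y$. There is a Schur function $\theta$ with $|\theta|\le1/2$ on $\{\Phi\ge1\}$ and $1-|\theta|^2\lesssim\Phi$ on $\DD$.
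\end{lemma}

\begin{proof}
By Montel's theorem we may replace $\{\Phi\ge1\}$ by a compact subset $X$. Maximise $2n-\sum_{i<j}\rho(w_i,w_j)$ over all $n\ge0$ and $w_1,\dots,w_n\in X$. The maximum exists because $\rho$ has a positive lower bound on $X\times X$. Put $U=\sum_i\rho(w_i,\cdot)$ and $\theta=\prod_ib_{w_i}$. Adding a point does not increase the functional, so $U\ge2$ on $X$, and there $|\theta|^2\le e^{-U}<1/4$. Deleting a point does not increase it either, so $U(w_i)\le3$.

Let $\Delta=\bigcup_i\{|b_{w_i}|\le1/2\}$. By Harnack's inequality, $U\lesssim1\lesssim\Phi$ on $\Delta$, so the required bound holds there. On $\DD\setminus\Delta$ the function $-\log|\theta|^2$ is harmonic and at most $2U$, and it vanishes on $\TT$. As $\Phi$ is superharmonic, the minimum principle gives $1-|\theta|^2\le-\log|\theta|^2\lesssim\Phi$ on $\DD\setminus\Delta$.
\end{proof}

\section{Discrete-time admissibility}

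Let $T\in\LL(\HH)$ be a contraction. An operator $F\in\LL(\HH,\YY)$ is \emph{admissible} for $T$ if $x\mapsto(FT^nx)_{n\ge0}$ is bounded from $\HH$ to $\ell^2(\YY)$. We say that $T$ has the \emph{Weiss property} if, for all $\YY$ and $F$, admissibility follows from
\[
\sup_{\lambda\in\DD}(1-|\lambda|^2)^{1/2}\|F(I-\lambda T)^{-1}\|<\infty .
\]
We work with the adjoints $S=T^*$ and $B=F^*$. The supremum above is
\[
\|B\|_W=\sup_{\lambda\in\DD}\|k_\lambda(S)B\|,
\]
and admissibility means that $\Gamma_B:\sum v_nz^n\mapsto\sum S^nBv_n$ is bounded from $H^2(\YY)$ to $\HH$. In that case $\Gamma_B(pv)=p(S)\Gamma_Bv$ for $p$ in the disc algebra, and for all $p\in H^\infty$ if $S$ is completely non-unitary.

The scalar Weiss conjecture for contractions is the following theorem \cite{jp01,harper}; see also \cite{treil}. For every $y\in\HH$ and every polynomial $p$,
\begin{equation}\label{scalar}
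\|p(S)y\|\lesssim\|p\|_2\,\sup_{\lambda}\|k_\lambda(S)y\| .
\end{equation}
The discrete form of our criterion is
\begin{equation}\label{crit}
\phi_y(\lambda)\le c_0\Big(\phi_y^\infty(\lambda)+\sum_{w\in Z}\rho(\lambda,w)\,\phi_y(w)\Big)\qquad(\lambda\in\DD,\ y\in\HH).
\end{equation}
We begin with its sufficiency.

\begin{proposition}\label{prop:suff}
If \eqref{crit} holds and $[Z]<\infty$, then $\|\Gamma_B\|\le\kappa\|B\|_W$ for all $\YY$ and $B$, where $\kappa$ depends only on $c_0$ and $[Z]$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $c_0$ and $[Z]$. It is enough to test $\Gamma=\Gamma_B$ on polynomials, so we may assume that $\dim\YY<\infty$ and $\|B\|_W\le1$. Then $M=\|\Gamma\|$ is finite by \eqref{scalar}. We assume $M\ge1$ and prove that $M\lesssim M^{7/8}$.

\emph{Step 1: a M\"obius invariant inequality.}
For $e\in\YY$ we have $P\mu^\infty_{Be}\le\phi_{Be}\le\|e\|^2$. So the matrix measure with quadratic form $e\mapsto\mu^\infty_{Be}$ is at most $m$ times the identity, and therefore $|\Gamma v|_\infty\le\|v\|_2$. Also
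\[
\|k_w(S)\Gamma v\|=\|\Gamma(k_wv)\|\le\|v(w)\|+M\|k_w(v-v(w))\|_2,
\]
and $\sum_{w\in Z}\rho(\lambda,w)\|v(w)\|^2\lesssim\|k_\lambda v\|_2^2$ by the Carleson embedding theorem. Thus \eqref{crit}, with $y=\Gamma v$, gives
\begin{equation}\label{local}
\|\Gamma(k_\lambda v)\|^2\lesssim\|k_\lambda v\|_2^2+M^2\sum_{w\in Z}\rho(\lambda,w)\|k_w(v-v(w))\|_2^2\qquad(\lambda\in\DD).
\end{equation}
We make no further use of \eqref{crit}. For $a\in\DD$ consider the substitution
\begin{equation}\label{mobius}
(S,B,Z)\longmapsto(b_a(S),\,k_a(S)B,\,b_a(Z)).
\end{equation}
It composes $\Gamma$ with the unitary $v\mapsto k_a\cdot(v\circ b_a)$, which sends $k_{b_a(\lambda)}$ to a unimodular multiple of $k_\lambda$. Hence it preserves $\|B\|_W$, $M$, $[Z]$ and the validity of \eqref{local}.

\emph{Step 2: the dual inequality.}
Fix $x\in\HH$, and put
\begin{gather*}
\Psi(z)=z(\Gamma^*x)(z),\qquad \psi(z)=(1-|z|^2)^2\|\Psi'(z)\|^2=\|B^*k_z(S)^{*2}x\|^2,\\
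G_\lambda(z)=\sum_{w\in Z}\frac{\rho(\lambda,w)\rho(w,z)}{\rho(\lambda,z)} .
\end{gather*}
We claim that
\begin{equation}\label{dual}
\psi(\lambda)\le\|k_\lambda(S)^*x\|^2,\qquad
\int_\DD\frac{\psi(z)\rho(\lambda,z)}{1+M^2G_\lambda(z)}\,d\tau(z)\lesssim\|k_\lambda(S)^*x\|^2 .
\end{equation}
The first estimate follows from $\|B\|_W\le1$. For the second we may assume $\lambda=0$, after applying \eqref{mobius} with $a=\lambda$ and replacing $x$ by $k_\lambda(S)^*x$. For polynomials $v$, \eqref{local} gives
\[
|\langle v,\Gamma^*x\rangle|^2\lesssim\|x\|^2\Big(\|v\|_2^2+M^2\sum_{w\in Z}(1-|w|^2)^2\Big\|\frac{v-v(w)}{z-w}\Big\|_2^2\Big).
\]
The adjoint of $v\mapsto(v-v(w))/(z-w)$ is multiplication by $z/(1-\bar wz)$. By the Riesz representation theorem there are $g,g_w\in H^2(\YY)$ with
\[
\Psi=g+M\sum_{w\in Z}\frac{1-|w|^2}{1-\bar wz}\,g_w,\qquad \|g\|_2^2+\sum_w\|g_w\|_2^2\lesssim\|x\|^2,
\]
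the series converging locally uniformly. Since $G_0(z)=\sum_w(1-|w|^2)^2|1-\bar wz|^{-2}$, the Cauchy--Schwarz inequality yields
\[
\frac{\|\Psi'\|^2}{1+M^2G_0}\le\|g'\|^2+\sum_{w\in Z}\Big\|g_w'+\frac{\bar wg_w}{1-\bar wz}\Big\|^2 .
\]
Integrate against $(1-|z|^2)dA$, for which the $n$th Taylor coefficient has weight $1/((n+1)(n+2))$. The derivatives contribute $\lesssim\|x\|^2$. The $n$th coefficient of $g_w/(1-\bar wz)$ has norm at most $\sum_{j\le n}\|\hat g_w(j)\|$, so by Hardy's inequality this function contributes $\lesssim\|g_w\|_2^2$. This proves \eqref{dual}.

\emph{Step 3: summing over base points.}
Let $q(K)=\sum_{w\in Z}\rho(z_K,w)^2$. Put $\tilde q(\TT)=1$, and $\tilde q(K)=\min(1,M^2q(K))$ for $K\ne\TT$. Since
\[
\min(1,M^2q(K))\le(M^2q(K))^{3/4}\le M^{3/2}\sum_{w\in Z}\rho(z_K,w)^{3/2},
\]
Lemma \ref{lem:geom}(ii) gives $[\tilde q]\lesssim M^{3/2}$. We claim that
\begin{equation}\label{cover}
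\|\Psi\|_2^2\approx\sum_J|J|\int_{W_J}\psi\,d\tau\lesssim\sum_I\tilde q(I)|I|\,\|k_{z_I}(S)^*x\|^2 .
\end{equation}
The arcs $J$ with $M^2q(J)\ge1$ are handled by the first estimate in \eqref{dual} and Harnack's inequality.

For any other $J$, let $J^+$ be the smallest ancestor with $M^2\sum_{K\in[J,J^+]}q(K)\ge1$, or $\TT$ if there is none. Then $\sum_{I\in[J,J^+]}\tilde q(I)\ge1$. The values of $q$ at an arc and at its parent are comparable, so $M^2\sum_{K\in[J,J^+]}q(K)\lesssim1$. By Lemma \ref{lem:geom}(i), $M^2G_{z_I}\lesssim1$ on $W_J$ for all $I\in[J,J^+]$. Hence
\[
|J|\int_{W_J}\psi\,d\tau\lesssim\sum_{I\supset J}\tilde q(I)|I|\int_{W_J}\frac{\psi(z)\rho(z_I,z)}{1+M^2G_{z_I}(z)}\,d\tau(z).
\]
Summing over $J$ and using the second estimate in \eqref{dual}, we obtain \eqref{cover}.

\emph{Step 4: conclusion.}
Let $v\in H^\infty(\YY)$ with $\|v\|_\infty\le1$, and take $x=\Gamma v$. Then $\phi_x(\lambda)=\|\Gamma(k_\lambda v)\|^2\le M^2$ and $\|f_x\|_2\le\|x\|\le M$. By \eqref{cover}, Lemma \ref{lem:basic}(ii) and the Carleson embedding theorem,
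\[
\|x\|^4=|\langle v,\Gamma^*x\rangle|^2\le\|\Psi\|_2^2\lesssim\sum_I\tilde q(I)|I|\big(M^2+\|f_x(z_I)\|^2\big)\lesssim M^{7/2}.
\]
Thus $\|\Gamma v\|\lesssim M^{7/8}$. Applying this after the substitution \eqref{mobius} gives $\|k_a(S)\Gamma v\|\lesssim M^{7/8}$ for all $a\in\DD$. Now \eqref{scalar} gives $\|\Gamma(pv)\|\lesssim M^{7/8}\|p\|_2$ for polynomials $p$, hence for all $p\in H^2$. Every nonzero $f\in H^2(\YY)$ is such a product $pv$, with $p$ outer and $|p|=\|f\|$ on $\TT$. Therefore $M\lesssim M^{7/8}$.
\end{proof}

For the converse we assume, in the next two results, that
\begin{equation}\label{hyp}
S\text{ is completely non-unitary, and }\|\Gamma_B\|\le\kappa\|B\|_W\text{ whenever }\dim\YY<\infty,
\end{equation}
where $\kappa\ge1$. The following lemma limits the number of vectors that can be dissipated one after another.

\begin{lemma}\label{lem:tower}
Assume \eqref{hyp}. Let $\eta_1,\dots,\eta_N\in\HH$ satisfy $\|p(S)\eta_l\|\le\|p\|_2$ for $p\in H^\infty$. Let $\theta_1,\dots,\theta_N$ be Schur functions such that
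\[
j<l\ \text{ and }\ |\theta_l(\lambda)|>1/2\quad\Longrightarrow\quad\|k_\lambda(S)\eta_j\|\le N^{-2}.
\]
Then, for every $\chi\in H^\infty$, the functions $g_l=\chi\,\theta_1\cdots\theta_l\,\theta_l^N$ satisfy
\[
\sum_{l=1}^N(\log l)^2\|g_l(S)\eta_l\|^2\lesssim\kappa^4N\|\chi\|_2^2 .
\]
\end{lemma}

\begin{proof}
If $\sigma_1,\dots,\sigma_n$ are Schur functions with $|\sigma_j(\lambda)|\le1/2$, then
\begin{equation}\label{horner}
\Big\|k_\lambda\sum_{j=0}^nc_j\sigma_1\cdots\sigma_j\Big\|_2^2\le\sum_{i,j}2^{-|i-j|}|c_i||c_j|\le3\sum_j|c_j|^2 .
\end{equation}
Indeed, put $p_n=c_n$ and $p_j=c_j+\sigma_{j+1}p_{j+1}$. The reproducing property gives
\[
\|k_\lambda p_j\|_2^2\le|c_j|^2+2|c_j|\sum_{i>j}2^{j-i}|c_i|+\|k_\lambda p_{j+1}\|_2^2,
\]
and \eqref{horner} follows by iteration.

Given $\lambda$, let $l_0$ be the largest index with $|\theta_{l_0}(\lambda)|>1/2$, or $1$ if there is none. Then $\|k_\lambda(S)\eta_l\|\le N^{-2}$ for $l<l_0$, and $|\theta_l(\lambda)|\le1/2$ for $l>l_0$. We use \eqref{hyp} twice.

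First, define $B_0:\CC^{N\times N}\to\HH$ by
\[
B_0c=\sum_lq_l(S)\eta_l,\qquad q_l=N^{-1/2}\sum_{n=1}^Nc_{ln}\theta_l^n .
\]
Let $\|c\|_2=1$, so that $\|q_l\|_\infty\le1$. In $k_\lambda(S)B_0c$ the terms with $l\le l_0$ contribute at most $2$. By \eqref{horner}, the others contribute at most $(3/N)^{1/2}\sum_l(\sum_n|c_{ln}|^2)^{1/2}\le\sqrt3$. Hence $\|B_0\|_W\le4$. Put $\eta_l'=\theta_l^N(S)\eta_l$. Applying $\Gamma_{B_0}$ to the function with entries $N^{-1/2}\theta_l^{N-n}p_l$ gives
\begin{equation}\label{bessel}
\Big\|\sum_lp_l(S)\eta_l'\Big\|^2\le16\kappa^2\sum_l\|p_l\|_2^2\qquad(p_l\in H^\infty).
\end{equation}

Second, for signs $\eps_l=\pm1$ define $B:\CC^N\to\HH$ by
\[
Bc=\sum_l\eps_lr_l(S)\eta_l',\qquad r_l=\sum_{j<l}\frac{c_j}{l-j}\,\theta_{j+1}\cdots\theta_l .
\]
Let $\|c\|_2=1$, so that $\|r_l\|_\infty\le2$. The terms with $l<l_0$ contribute at most $2$ to $\|k_\lambda(S)Bc\|$. For $l\ge l_0$ write $r_l=r_l'+r_l''$, where $r_l'$ contains the terms with $j<l_0$. Hilbert's inequality gives, pointwise on $\TT$,
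\[
\sum_{l\ge l_0}|r_l'|^2\le\sum_{l\ge l_0}\Big|\sum_{j<l_0}\frac{c_j\theta_{j+1}\cdots\theta_{l_0}}{l-j}\Big|^2\le\pi^2 .
\]
All the factors occurring in $r_l''$ have index greater than $l_0$. So \eqref{horner} gives
\[
\sum_{l\ge l_0}\|k_\lambda r_l''\|_2^2\le3\sum_{j<l}\frac{|c_j|^2}{(l-j)^2}\le\frac{\pi^2}2 .
\]
By \eqref{bessel}, $\|B\|_W\lesssim\kappa$, and hence $\|\Gamma_B\|\lesssim\kappa^2$.

Now let $v=(\chi\theta_1\cdots\theta_j)_{j=1}^N$. Then $\|v\|_2^2\le N\|\chi\|_2^2$, and
\[
\Gamma_Bv=\sum_l\eps_l\Big(\sum_{j<l}\frac1{l-j}\Big)g_l(S)\eta_l .
\]
The inner sum is at least $\log l$. Averaging $\|\Gamma_Bv\|^2$ over the signs finishes the proof.
\end{proof}

The central step is the following maximal inequality, which is dual to \eqref{crit}.

\begin{proposition}\label{prop:max}
Assume \eqref{hyp}. For finitely many $\lambda_i\in\DD$ and $y_i\in\HH$ put
\[
u_i=|k_{\lambda_i}|^2\phi_{y_i},\qquad u=\sum_iu_i,\qquad u^*(\zeta)=\sup_{I\ni\zeta}u(z_I).
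\]
Then $\sum_i\phi_{y_i}(\lambda_i)\le c_\kappa\int u^*dm$, where $c_\kappa$ depends only on $\kappa$.
\end{proposition}

\begin{proof}
Put $x_i=k_{\lambda_i}(S)y_i$, $a_i=\|x_i\|^2=\phi_{y_i}(\lambda_i)$ and $a_I=\sum_{I(\lambda_i)=I}a_i$. By Harnack's inequality, $a_I\le c_1|I|u(z_I)$ for an absolute $c_1$. Define
\[
t(I)=\frac1{c_1}\sum_{J\supset I}\frac{a_J}{|J|},\qquad t(\zeta)=\sup_{I\ni\zeta}t(I),\qquad\text{so that}\quad c_1\int t\,dm=\sum_ia_i .
\]
Fix $N\ge2$ and a large multiple $L$ of $2N$. We write $o(1)$ for quantities that tend to $0$ as $L\to\infty$, at a rate depending only on $N$. We suppose that
\begin{equation}\label{absurd}
L^2\int u^*dm<\int t\,dm
\end{equation}
and deduce, for $L$ large in terms of $N$, that $\log N\lesssim\kappa^2$. For a suitable $N=N(\kappa)$ this is false, and the proposition follows with $c_\kappa=c_1L^2$.

\emph{Step 1: choice of $N$ groups of vectors.}
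We use a good-$\lambda$ argument. By \eqref{absurd},
\[
\int_0^\infty\Big(8|\{t>2\sigma\}|-|\{t>\sigma\}|-L|\{Lu^*>\sigma\}|\Big)d\sigma=3\int t\,dm-L^2\int u^*dm>0 .
\]
So the integrand is positive at some $\sigma$. After multiplying all $y_i$ by one constant, we may take $\sigma=L$. The set $E=\{t>L\}$ then has positive measure, and
\begin{equation}\label{goodl}
|\{u^*>1\}|\le8|E|/L,\qquad|\{t>2L,\ u^*\le1\}|\ge|E|/8 .
\end{equation}
Call $I$ \emph{good} if $u(z_J)\le1$ for all $J\supset I$. Along good arcs, $t(I)$ increases by at most $1$ in each generation. For integers $r,s\in[L,2L-2]$, let $\JJ_r$ be the family of maximal good arcs with $t(I)>r$, and let
\[
\WW_s=\{i:\ I(\lambda_i)\text{ is good and }s<t(I(\lambda_i))\le s+2\},\qquad \alpha_s=\sum_{i\in\WW_s}a_i\delta_{\lambda_i}.
\]
The arcs of $\JJ_r$ are disjoint and lie in $E$.

Consider the sum of $a_I/(c_1|I|)$ over the good arcs $I\ni\zeta$ with $s<t(I)\le s+2$. It is at most $3$, it vanishes off $E$, and it is at least $1$ on $\{t>2L,\ u^*\le1\}$. Integrating over dyadic arcs, we get
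\begin{equation}\label{window}
\sum_{i\in\WW_s}a_i\approx|E|,\qquad P\alpha_s\lesssim1 .
\end{equation}
Put $r_l=L+(l-1)L/N$ for $1\le l\le N$. Each $i$ lies in at most two of the sets $\WW_s$, and $u(z_J)\le1$ for good $J$. By the pigeonhole principle there are integers $s_j\in[r_j,r_j+L/(2N)]$, $1\le j\le N$, with
\begin{equation}\label{pigeon}
\sum_{l=1}^N\sum_{J\in\JJ_{r_l}}|J|\sum_{i\in\WW_{s_j}}u_i(z_J)\le\frac{4N^2}L|E|=o(1)|E| .
\end{equation}
The sets $\WW_{s_1},\dots,\WW_{s_N}$ are disjoint.

\emph{Step 2: the earlier groups are negligible on $\JJ_{r_l}$.}
We claim that, for $1\le j<l\le N$,
\begin{equation}\label{dead}
\sum_{J\in\JJ_{r_l}}|J|\Big(\sum_{i\in\WW_{s_j}}\phi_{x_i}(z_J)+P1_{\TT\setminus E}(z_J)\Big)=o(1)|E| .
\end{equation}
The identity $k_zk_\lambda=k_\lambda(z)k_z+\bar\lambda\,\overline{k_z(\lambda)}\,b_zk_\lambda$ gives
\begin{equation}\label{resid}
\sum_{i\in\WW_s}\phi_{x_i}\le2\sum_{i\in\WW_s}u_i+2P\alpha_s .
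\end{equation}
In view of \eqref{pigeon}, it remains to estimate $\sum_{J\in\JJ_{r_l}}|J|P\nu(z_J)$ for $\nu=\alpha_{s_j}$ and for $\nu=1_{\TT\setminus E}\,m$. Put $r=s_j+2$ in the first case and $r=L$ in the second. In both cases $P\nu\lesssim1$, and $\nu$ gives no mass to the Carleson boxes over the arcs $K\in\JJ_r$.

Each $J\in\JJ_{r_l}$ lies at least $r_l-r-1$ generations below some $K\in\JJ_r$. So $|J|\le\eps^2|K|$ with $\eps=o(1)$. The arcs $J\subset K$ within distance $\eps|K|$ of an endpoint of $K$ have total length $\lesssim\eps|K|$. For the others, $\nu$ is carried by points at distance $\gtrsim\eps|K|$ from $z_J$. Summing the box condition over dyadic annuli gives $P\nu(z_J)\lesssim|J|/(\eps|K|)\le\eps$. This proves \eqref{dead}.

\emph{Step 3: uniform integrability.}
Let $\bar h=\sum_{i\in\WW_s}h_{x_i}$, so that $\int\bar h\,dm\approx|E|\le1$. We claim that
\begin{equation}\label{ui}
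\int_{\bar h>\Lambda}\bar h\,dm\lesssim\frac{|E|}{\log\Lambda}\qquad(2\le\Lambda\le L).
\end{equation}
Put $V(\zeta)=\sup_{I\ni\zeta}\sum_{i\in\WW_s}\|f_{x_i}(z_I)\|^2$. The maximal theorem gives $\int V\,dm\lesssim|E|$. The mean of $\bar h$ over $I$ is $\lesssim P\bar h(z_I)$. So by Lemma \ref{lem:basic}(i), \eqref{resid} and \eqref{window}, the dyadic maximal function $\bar h^*$ of $\bar h$ satisfies $\bar h^*\le c_2(u^*+1+V)$ for an absolute $c_2$.

For $\sigma$ larger than an absolute constant $\sigma_0$, the Calder\'on--Zygmund decomposition now gives
\[
\int_{\bar h>\sigma}\bar h\,dm\le2\sigma|\{\bar h^*>\sigma\}|\le2\sigma|\{u^*>1\}|+2\sigma|\{2c_2V>\sigma\}| .
\]
Integrate against $d\sigma/\sigma$ over $[\sigma_0,\Lambda]$ and use \eqref{goodl}. This gives $\log(\Lambda/\sigma_0)\int_{\bar h>\Lambda}\bar h\,dm\lesssim|E|$. As \eqref{ui} is trivial for $\Lambda\le\sigma_0^2$, the claim follows.

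\emph{Step 4: multipliers that preserve the $l$th group.}
We claim that there is an absolute $\delta>0$ such that, for large $L$ and every Schur function $g$,
\begin{equation}\label{survive}
\sum_{J\in\JJ_{r_l}}|J|(1-|g(z_J)|^2)\le\delta|E|\quad\Longrightarrow\quad\sum_{i\in\WW_{s_l}}\|g(S)x_i\|^2\ge\frac12\sum_{i\in\WW_{s_l}}a_i .
\end{equation}
For $i\in\WW_{s_l}$ let $J=J_i$ be the arc of $\JJ_{r_l}$ containing $I(\lambda_i)$. The resolvent identity gives
\[
x_i=x_i'+(\bar\lambda_i-\bar z_J)S(I-\bar z_JS)^{-1}x_i,\qquad x_i'=(1-|\lambda_i|^2)^{1/2}(I-\bar z_JS)^{-1}y_i .
\]
Here $|\lambda_i-z_J|\le|1-\bar\lambda_iz_J|\lesssim|J|$, and so $\|x_i'\|^2\lesssim|J|u_i(z_J)$. By Lemma \ref{lem:basic}(iv),
\[
\|g(S)x_i-g(z_J)x_i\|^2\lesssim|J|u_i(z_J)+\int\Xi\,h_{x_i}\,dm,\qquad
\Xi=\sup_{K\in\JJ_{r_l}}|K|\,|k_{z_K}|^2\,|g-g(z_K)|^2 .
\]
We have $\Xi\lesssim1$. Since $\|k_z(g-g(z))\|_2^2\le1-|g(z)|^2$, we also have $\int\Xi\,dm\le\delta|E|$. By \eqref{pigeon}, \eqref{ui} and \eqref{window},
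\begin{align*}
\sum_{i\in\WW_{s_l}}\|g(S)x_i-g(z_{J_i})x_i\|^2&\lesssim\Big(o(1)+\Lambda\delta+\frac1{\log\Lambda}\Big)|E|,\\
\sum_{i\in\WW_{s_l}}(1-|g(z_{J_i})|^2)a_i&\lesssim\delta|E| .
\end{align*}
Choosing first $\Lambda$ large and then $\delta$ small proves \eqref{survive}.

\emph{Step 5: application of Lemma \ref{lem:tower}.}
Take independent random signs $\eps_i$ and put $\xi_l=\sum_{i\in\WW_{s_l}}\eps_ix_i$. At almost every point of $\TT$, the map $x\mapsto h_x$ is a positive quadratic form on the span of the $x_i$. Hence $\EE h_{\xi_l}=\bar h$ and $\EE h_{\xi_l}^2\le3\bar h^2$, where $\bar h$ is as in Step 3 with $s=s_l$. Therefore
\[
\EE\int_{h_{\xi_l}>\Lambda^2}h_{\xi_l}\,dm\le\int_{\bar h>\Lambda}\bar h\,dm+\frac3\Lambda\int\bar h\,dm\lesssim\frac{|E|}{\log\Lambda}.
\]
For a large absolute $\Lambda$, Lemma \ref{lem:basic}(iv) thus gives Schur functions $O_l$ such that $\eta_l=O_l(S)\xi_l$ satisfies
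\begin{equation}\label{trunc}
\|p(S)\eta_l\|\le\Lambda\|p\|_2,\qquad\EE\|\xi_l-\eta_l\|^2\le\frac1{16}\sum_{i\in\WW_{s_l}}a_i .
\end{equation}
Let $\theta_l$ be given by Lemma \ref{lem:fekete} for $\Phi=N^4\sum_{j<l}\phi_{\xi_j}$. It depends only on the signs in the groups before the $l$th. Since $\phi_{\eta_j}\le\phi_{\xi_j}$, the vectors $\eta_l/\Lambda$ and the functions $\theta_l$ satisfy the hypotheses of Lemma \ref{lem:tower}.

Let $\Omega$ be analytic with $\re\Omega=8\delta^{-1}P1_E$ and $\Omega(0)$ real, and put $\chi=\Omega/(1+\Omega)$. This is a Schur function with $\|\chi\|_2^2\le\|\Omega\|_2^2\lesssim|E|$, and
\[
1-|\chi|^2\le\min\Big(1,\frac2{1+\re\Omega}\Big)\le\frac\delta2+2P1_{\TT\setminus E}.
\]
Consequently $g_l=\chi\theta_1\cdots\theta_l\theta_l^N$ satisfies, with an absolute $c_3$,
\[
1-|g_l|^2\le\frac\delta2+2P1_{\TT\setminus E}+c_3N^5\sum_{j<l}\phi_{\xi_j}.
\]
Let $l\ge2$. We have $\EE\phi_{\xi_j}=\sum_{i\in\WW_{s_j}}\phi_{x_i}$. By \eqref{dead} and Markov's inequality, $g_l$ satisfies the hypothesis of \eqref{survive} with probability $1-o(1)$. As $g_l$ is independent of the signs in $\xi_l$, for large $L$ we get
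\[
\EE\|g_l(S)\xi_l\|^2=\EE\sum_{i\in\WW_{s_l}}\|g_l(S)x_i\|^2\ge\frac14\sum_{i\in\WW_{s_l}}a_i .
\]
By \eqref{trunc} and \eqref{window}, $\EE\|g_l(S)\eta_l\|^2\gtrsim|E|$. Taking expectations in Lemma \ref{lem:tower} gives $N(\log N)^2|E|\lesssim\kappa^4N|E|$, as required.
\end{proof}

\begin{theorem}\label{thm:disc}
Let $T\in\LL(\HH)$ be a contraction and let $S=T^*$. The following statements are equivalent.
\begin{enumerate}
\item $T$ has the Weiss property.
\item There is $\kappa$ such that $\|\Gamma_B\|\le\kappa\|B\|_W$ for all finite-dimensional $\YY$ and all $B\in\LL(\YY,\HH)$.
\item Condition \eqref{crit} holds for some constant $c_0$ and some interpolating sequence $Z\subset\DD$.
\end{enumerate}
Moreover, $\kappa$ can be bounded in terms of $c_0$ and $[Z]$ alone, and conversely.
\end{theorem}

\begin{proof}
Proposition \ref{prop:suff} shows that (3) implies (1) and (2). That (1) implies (2) follows from the closed graph theorem, applied to $B\mapsto\Gamma_B$ on the Banach space $\{B\in\LL(\ell^2,\HH):\|B\|_W<\infty\}$.

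Assume (2). All terms of \eqref{crit} are additive over reducing subspaces, and $\phi_y=\phi_y^\infty$ on the unitary part of $S$. So we may assume \eqref{hyp}. It is also enough to prove \eqref{crit} for vectors $y$ with $\phi_y$ bounded. Indeed, by Lemma \ref{lem:basic}(iv) any $y$ is a limit of such vectors $O(S)y$, and replacing $y$ by $O(S)y$ does not increase the right side of \eqref{crit}.

\emph{Step 1: a Carleson measure.}
On the space of bounded real families $b=(b_I)$ consider the sublinear functional $\mathcal N(b)=\int\sup_{I\ni\zeta}\max(b_I,0)\,dm(\zeta)$. For $\phi_y$ bounded put $b^{\lambda,y}_I=|k_\lambda(z_I)|^2\phi_y(z_I)$. We use the Mazur--Orlicz form of the Hahn--Banach argument. The functional
\[
b\longmapsto\inf\Big\{\mathcal N\Big(b+\sum_ib^{\lambda_i,y_i}\Big)-\frac1{c_\kappa}\sum_i\phi_{y_i}(\lambda_i)\Big\},
\]
with the infimum over finite families, is at least $-\mathcal N(-b)$ by Proposition \ref{prop:max}. It is sublinear, and so it dominates a linear functional $\mathcal M$. Then $\mathcal M\le\mathcal N$ and $\phi_y(\lambda)\le c_\kappa\mathcal M(b^{\lambda,y})$.

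Let $\omega(I)|I|$ be the value of $\mathcal M$ on the $I$th unit vector. From $\mathcal M\le\mathcal N$ we get $\omega\ge0$ and $[\omega]\le1$. The value of $\mathcal N$ on the part of $b^{\lambda,y}$ with $|I|<2^{-n}$ tends to $\phi_y^\infty(\lambda)$ as $n\to\infty$, by Lemma \ref{lem:basic}(i) and bounded convergence. Hence
\begin{equation}\label{diffuse}
\phi_y(\lambda)\le c_\kappa\Big(\phi_y^\infty(\lambda)+\sum_I\omega(I)\rho(\lambda,z_I)\phi_y(z_I)\Big).
\end{equation}

\emph{Step 2: from the measure to a sequence.}
Put $q(K)=\sum_I\omega(I)\rho(z_K,z_I)^2$ and $Q(K)=\sum_{J\supset K}q(J)$. By Lemma \ref{lem:geom}(ii), $q(K)\le[q]\lesssim1$. Fix $0<\eps<1$, and call $K$ \emph{marked} if the interval $(Q(K)-q(K),Q(K)]$ contains a multiple of $\eps$. If a chain $\gamma$ contains $n$ marked arcs, then
\[
(n-1)\eps\le\sum_{K\in\gamma}q(K)\lesssim\eps+n .
\]
Let $Z=\{z_K:K\text{ marked}\}$. Integrating the left inequality over a dyadic arc gives $[Z]\lesssim1/\eps$. So $Z$ is interpolating. The right inequality and Lemma \ref{lem:geom}(i) give
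\[
\sum_I\omega(I)\frac{\rho(\lambda,z_I)\rho(z_I,z)}{\rho(\lambda,z)}\lesssim\eps+\sum_{w\in Z}\frac{\rho(\lambda,w)\rho(w,z)}{\rho(\lambda,z)} .
\]
Equivalently,
\[
\sum_I\omega(I)\rho(\lambda,z_I)|k_{z_I}(z)|^2\lesssim\eps|k_\lambda(z)|^2+\sum_{w\in Z}\rho(\lambda,w)|k_w(z)|^2 .
\]
This extends to $z\in\TT$ by Fatou's lemma, since $|k_w(rz)|\le2|k_w(z)|$ for $0<r<1$. Integrating against the measure $\nu_y$ of Lemma \ref{lem:basic}(iii), we obtain
\[
\sum_I\omega(I)\rho(\lambda,z_I)\phi_y(z_I)\lesssim\eps\,\phi_y(\lambda)+\sum_{w\in Z}\rho(\lambda,w)\phi_y(w).
\]
Insert this in \eqref{diffuse}, with $\eps$ a small multiple of $1/c_\kappa$. The term $\eps\phi_y(\lambda)$ is absorbed by the left side, and \eqref{crit} follows.
\end{proof}

We now evaluate the criterion for two classes of operators.

\begin{corollary}\label{cor:normal}
A normal contraction $T$ has the Weiss property if and only if $\sigma(T)\cap\DD$ lies within a bounded hyperbolic distance of an interpolating sequence.
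\end{corollary}

\begin{proof}
The spectral condition is the same for $T$ and for $S=T^*$. If it holds, then $|k_\lambda(z)|^2\lesssim\sum_{w\in Z}\rho(\lambda,w)|k_w(z)|^2$ for $z\in\sigma(S)\cap\DD$, as one sees from a term with $w$ near $z$. The spectral theorem gives \eqref{crit}. Conversely, for $\lambda\in\sigma(S)\cap\DD$ apply \eqref{crit} to a nonzero vector in the spectral subspace of $\{|b_\lambda|<1/2\}$. This gives
\[
1\lesssim c_0\sum_{w\in Z}\rho(\lambda,w)^2\le c_0[Z]\sup_{w\in Z}\rho(\lambda,w).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:circ}
Let the contraction $T$ be unitarily equivalent to $\zeta T$ for every $\zeta\in\TT$. Then $T$ has the Weiss property if and only if there are $n\ge1$ and $c>0$ with
\begin{equation}\label{circ}
\|T^{*n}y\|\le c\lim_{j\to\infty}\|T^{*j}y\|+\tfrac12\|y\|\qquad(y\in\HH).
\end{equation}
In particular, let $We_j=w_je_{j+1}$, $j\ge0$, be a weighted shift with $0<w_j\le1$ and spectral radius $r(W)$. Then $W$ has the Weiss property if and only if $r(W)<1$, and $W^*$ has it if and only if $r(W)<1$ or $\prod_jw_j>0$.
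\end{corollary}

\begin{proof}
If \eqref{crit} holds for $S$, then it holds for every $\zeta S$, with the same $c_0$ and $Z$. Averaging over $\zeta$ gives
\[
(1-|\lambda|^2)\sum_{j\ge0}|\lambda|^{2j}\|S^jy\|^2\le c_0|y|_\infty^2+c_0\|y\|^2\sum_{w\in Z}\rho(\lambda,w).
\]
The mean of the last sum over $|\lambda|=r$ tends to $0$ as $r\to1$, because $\sum_w(1-|w|)<\infty$. Choose $\lambda$ for which it is at most $1/(8c_0)$, and $n$ with $|\lambda|^{2n}\le1/2$. The left side is at least $\frac12\|S^ny\|^2$, and \eqref{circ} follows.

Conversely, let $\|B\|_W\le1$, $\dim\YY<\infty$ and $M=\|\Gamma_B\|<\infty$. Write $v=v_0+z^nv_1$ with $\deg v_0<n$. Apply \eqref{circ} to $\Gamma_Bv_1$, and recall that $|\Gamma_Bv_1|_\infty\le\|v_1\|_2$. This gives $M\le\sqrt n+c+M/2$.

If $T^*$ is strongly stable, \eqref{circ} says that $r(T)<1$. The operator $W^*$ is always strongly stable. The operator $W$ is strongly stable if $\prod w_j=0$, and is similar to an isometry otherwise. This proves the last assertions.
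\end{proof}

\begin{remark}\label{rem:bergman}
Let $S_\alpha$ be the shift on the weighted Bergman space $A^2_\alpha$, $\alpha>-1$. By \cite{jppw}, both $S_\alpha$ and $S_\alpha^*$ satisfy the weighted conjecture for every $\beta>0$. By Corollary \ref{cor:circ}, neither has the Weiss property; the case of $S_1^*$ is the counterexample in \cite{ry}. The backward shift on $H^2$ does have the property. Yet the Hardy and Bergman backward shifts have the same spectrum, every point of $\DD$ is an eigenvalue of both, and for both $\inf_{\|y\|=1}\|(T^*-\lambda)y\|$ is comparable to $1-|\lambda|$ on $\DD$. This is why the criterion has to be stated vector by vector.
\end{remark}

\section{Continuous-time admissibility}

We return to the setting of the introduction. A sequence in $\CC_+$ is interpolating if its image in $\DD$ under $s\mapsto(1-s)/(1+s)$ is. The passage to discrete time is by the Cayley transform, as in \cite{harper,jppw}.

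\begin{theorem}\label{thm:cont}
Let $A$ generate a contraction semigroup $(T(t))_{t\ge0}$ on $\HH$. The following statements are equivalent.
\begin{enumerate}
\item For every Hilbert space $\YY$, every $C\in\LL(D(A),\YY)$ satisfying \eqref{weiss} is admissible.
\item Condition \eqref{crit-c} holds for some constant $c_0$ and some interpolating sequence $Z\subset\CC_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $T=(I+A)(I-A)^{-1}$ is a contraction, and $C\mapsto F=\sqrt2\,C(I-A)^{-1}$ is a bijection from $\LL(D(A),\YY)$ onto $\LL(\HH,\YY)$. For $s=(1-z)/(1+z)$ we have
\[
F(I-zT)^{-1}=\frac{\sqrt2}{1+z}\,C(s-A)^{-1},\qquad1-|z|^2=|1+z|^2\re s .
\]
So the two resolvent conditions correspond. By the Paley--Wiener theorem, $\sum_n\|FT^nx\|^2=\int_0^\infty\|CT(t)x\|^2dt$ for $x\in D(A)$. Hence (1) says that $T$ has the Weiss property.

Let $S=T^*$. Then $|y|_\infty=\lim_{t\to\infty}\|T(t)^*y\|$; see \cite[Section III.9]{snf}. For $y=(I-A^*)^{-1}x$ and $s=(1-\bar\lambda)/(1+\bar\lambda)$ we therefore have
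\[
\phi_y(\lambda)=\re s\,\|R(s)x\|^2,\qquad\phi_y^\infty(\lambda)=\re s\,\lim_{t\to\infty}\|T(t)^*R(s)x\|^2 .
\]
This change of variable preserves interpolating sequences, and turns $\rho$ into $4\re s\,\re w/|s+\bar w|^2$. Thus (2) is condition \eqref{crit} restricted to $y\in D(A^*)$.

The restriction is harmless. The contractions $n(n-A^*)^{-1}$ map into $D(A^*)$ and tend strongly to the identity. They commute with $S$, so they do not increase the right side of \eqref{crit}. Theorem \ref{thm:disc} completes the proof.
\end{proof}

A control operator is admissible for $(T(t))_{t\ge0}$ exactly when its adjoint is an admissible observation operator for the adjoint semigroup. This gives the control version.

\begin{theorem}
The Weiss conjecture for control operators holds for a contraction semigroup, with every Hilbert input space, if and only if \eqref{crit-c} holds with $A$ and $T(t)$ in place of $A^*$ and $T(t)^*$, for some $c_0$ and some interpolating sequence $Z$.
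\end{theorem}

Corollary \ref{cor:normal} and the spectral mapping theorem give the next statement. For diagonal semigroups it identifies the eigenvalue sequences for which the operator Carleson measure criterion of Hansen and Weiss \cite{hw} is sufficient.

\begin{corollary}
A normal contraction semigroup has the Weiss property if and only if $\sigma(-A)\cap\CC_+$ lies within a bounded hyperbolic distance of an interpolating sequence.
\end{corollary}

\begin{remark}
Condition \eqref{crit-c} passes to the direct sum of infinitely many copies of a semigroup, so the Weiss property does too. Both statements in Theorem \ref{thm:cont} are invariant under similarity, so the theorem covers all semigroups similar to contraction semigroups.

It does not extend as it stands to all bounded semigroups. For a bounded analytic semigroup, $\|R(s)y\|$ is comparable to $\|R(2^n)y\|$ when $2^n\le|s|<2^{n+1}$. Hence \eqref{crit-c} holds with $Z=\{2^n:n\in\mathbb Z\}$. In the contractive case this recovers Le Merdy's result \cite{lm03}, but without contractivity there are analytic counterexamples to the conjecture \cite{jz}. We do not characterise the Weiss property for bounded semigroups that are not similar to contraction semigroups.
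\end{remark}

\end{document}
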